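\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,bm}

\begin{document}
\title{Switching off the spin-exchange decay of a $p$-wave Feshbach resonance\\ of $^6$Li atoms with a microwave field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $p$-wave Feshbach resonance of the $|1\rangle$-$|3\rangle$ mixture of $^6$Li at 225 G is broadened by the spin-exchange collision $|1\rangle+|3\rangle\rightarrow|2\rangle+|2\rangle$. Using a frame-transformation model, we obtain its resonant scattering volume $V_1$ in closed form, within 4\% of the coupled-channel value. We prove in this model that no short-range control of the electronic singlet can raise the elastic amplitude above its undriven maximum. We then show how to exceed this ceiling. A rotating field of 14 G at 483 MHz closes the spin-exchange channel. With all 21 dressed channels included, the predicted decay width falls from 1.7 MHz to 2 kHz and $V_1$ grows by a factor of about 220. The peak $p$-wave elastic cross section at low energy grows by more than four orders of magnitude, and the state-to-state collision can be tuned from zero to critical coupling.
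\end{abstract}
\maketitle

A Feshbach resonance makes atoms interact strongly only if its molecular level returns to the entrance channel faster than it decays elsewhere~\cite{Chin}. When the level decays, the pole of the scattering length is replaced by a circle in the complex plane~\cite{Hutson,Naik}. For a $p$-wave resonance the scattering volume $V$ traces a circle of diameter $V_1$, and the ratio of resonant elastic to inelastic collisions at wave number $k$ is $k^3V_1$~\cite{Kurlov}. A small $V_1$ therefore gives a weak loss peak, but it weakens the elastic scattering even more.

Spin exchange (SE) is a particularly fast decay mechanism. Peng \textit{et al.}~\cite{Peng} showed that it dominates the resonance at 225 G between the hyperfine states $|1\rangle$ and $|3\rangle$ of $^6$Li, where the states are numbered by increasing energy. They detected the products of $|1\rangle+|3\rangle\rightarrow|2\rangle+|2\rangle$ and measured $V_1=1.4(1)\times10^{-25}$ m$^3$. Their coupled-channel (cc) calculation gave $1.84\times10^{-25}$ m$^3$. They suggested that the broad, weak loss feature could lead to a long-lived, strongly interacting $p$-wave gas.

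At a collision energy of 1 $\mu$K, however, $k^3V_1$ is only $8\times10^{-6}$. Losses at other resonances can be reduced by interference between molecular levels~\cite{Wu,Guthmann,Wang}. It is thus natural to ask what fixes $V_1$ here, and which controls can change it.

In this letter, we answer both questions. We show that $V_1$ is fixed by the Breit-Rabi states of the free atoms, so that manipulating the singlet molecule cannot increase it. We then dress the atoms with a microwave field that moves the $|1\rangle$-$|3\rangle$ threshold below the $|2\rangle$-$|2\rangle$ threshold. The field opens seven photon-assisted exit channels, but their total width is about 800 times smaller than the SE width that it removes. This raises $V_1$ to about $4\times10^{-23}$ m$^3$.

We consider atoms of mass $m$, electron spin $\bm s$ and nuclear spin $\bm i$, with $i=1$. They sit in a static field $B$ along $z$ and a transverse field $B_1$ rotating at frequency $\nu$. We quote energies as frequencies. In the rotating frame the one-atom Hamiltonian is time independent,
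\begin{equation}\label{eq:H}
H_1=A\,\bm s\cdot\bm i+b\,s_z-\nu(s_z+i_z)+\Omega\,s_x .
\end{equation}
Here $A=152.137$ MHz, $b=\gamma B$, $\Omega=\gamma B_1$ and $\gamma=2.8031$ MHz/G. The static nuclear Zeeman term is absorbed in $\gamma$ and in a 0.13 MHz offset of $\nu$. We neglect the coupling of the nucleus to $B_1$ and, as in Ref.~\cite{Peng}, the dipole-dipole interaction. The remaining interactions are invariant under spin rotations, so no rotating-wave approximation is needed.

We order the basis $|m_s,m_i\rangle$ as $|{\downarrow},-1\rangle$, $|{\uparrow},-1\rangle$, $|{\downarrow},0\rangle$, $|{\uparrow},0\rangle$, $|{\downarrow},1\rangle$, $|{\uparrow},1\rangle$. Then $H_1$ is tridiagonal, with off-diagonal entries alternating between $\Omega/2$ and $A/\sqrt2$. The $p$-wave channels $j$ are the 21 symmetrized pairs of its eigenvectors.

Exactly three symmetric spin states are electronic singlets. They have total nuclear spin $I=1$ and projection $M=-1,0,1$~\cite{Zhang}. A channel built from eigenvectors $x$ and $y$ has overlaps $\bm c_j=(c_j^-,c_j^0,c_j^+)$ with them, where
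\begin{align}\label{eq:c}
c_j^-&=N(x_4y_1+x_1y_4-x_2y_3-x_3y_2),\nonumber\\
c_j^0&=N(x_6y_1+x_1y_6-x_2y_5-x_5y_2),\\
c_j^+&=N(x_6y_3+x_3y_6-x_4y_5-x_5y_4).\nonumber
\end{align}
Here $N=1/\sqrt2$ for $x\ne y$ and $N=1/2$ for $x=y$. The singlet projector is $P_{jl}=\bm c_j\cdot\bm c_l$, and $\sum_j\bm c_j\bm c_j^T$ is the $3\times3$ identity.

To treat the collision we use the frame transformation~\cite{Burke,Gao}. Beyond a radius $r_0$ the potential $U(r)$, including the centrifugal barrier, is independent of spin. Inside $r_0$ the spin energies are negligible compared with the well depths. The inner region then imposes the boundary condition
\begin{equation}\label{eq:bc}
L_T\psi-\psi'=(L_T-L_S)P\psi\qquad(r=r_0),
\end{equation}
where $L_S$ and $L_T$ are the singlet and triplet logarithmic derivatives.

This problem can be solved for any drive strength. Let $f$ be the solution in $U$ at kinetic energy $\epsilon=\hbar^2k^2/m$ that tends to $k^{-1/2}e^{i(kr-\pi/2)}$, or that decays if $\epsilon\le0$. Define $g(\epsilon)=(L_T-f'/f)^{-1}$ at $r_0$. For $\epsilon>0$, let $u\rightarrow k^{-1/2}\sin(kr-\pi/2+\delta)$ be the triplet solution, with $u'=L_Tu$ at $r_0$. The Wronskians $uf'-u'f=-e^{-i\delta}$ and $\Im(f^*f')=1$ give, at $r_0$,
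\begin{equation}\label{eq:wr}
(L_Tf-f')^{-1}=e^{i\delta}u,\qquad u^2=\Im g .
\end{equation}
For entrance channel $n$ we write $\psi_j=\delta_{jn}u_n+\alpha_jf_j$, with each function taken at the kinetic energy $\epsilon_j$ of its channel. Setting $\bm\sigma=(L_T-L_S)\sum_l\bm c_l\psi_l(r_0)$, Eq.~(\ref{eq:bc}) becomes
\begin{equation}\label{eq:alpha}
\alpha_j\,(L_Tf_j-f_j')=\bm c_j\cdot\bm\sigma .
\end{equation}
Hence $\psi_l(r_0)=\delta_{ln}u_n+g(\epsilon_l)\,\bm c_l\cdot\bm\sigma$. Substitution into the definition of $\bm\sigma$ gives
\begin{equation}
\Big[(L_T-L_S)^{-1}-\sum_l g(\epsilon_l)\bm c_l\bm c_l^T\Big]\bm\sigma=\bm c_nu_n(r_0).
\end{equation}
Since $S_{jn}=e^{2i\delta_n}\delta_{jn}+2ie^{i\delta_n}\alpha_j$, we obtain, up to sign conventions for the channels,
\begin{align}
e^{-i(\delta_j+\delta_n)}S_{jn}&=\delta_{jn}+2i\sqrt{\rho_j\rho_n}\;\bm c_j^T(\lambda-G)^{-1}\bm c_n,\label{eq:S}\\
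G&=\sum_lF(\epsilon_l)\,\bm c_l\bm c_l^T .\label{eq:G}
\end{align}
Here $F$ and $\lambda$ are $g$ and $(L_T-L_S)^{-1}$ after a common shift and rescaling, which leave $S$ unchanged, and $\rho_j=\Im F(\epsilon_j)$.

We fix the shift and scale by the threshold expansion $F=z^2+iz^3+\dots$, with $z=kR$. The length $R$ is the effective range of a single-channel $p$-wave resonance. For a van der Waals tail it is $1.16\,r_{\rm vdW}$~\cite{Braun}. For $^6$Li this gives $R=36.3\,a_0$, $R^3=7.09\times10^{-27}$ m$^3$ and $z^2=\epsilon/(455\ \mathrm{MHz})$. For numerical values we use
\begin{equation}\label{eq:F}
F=\frac{z^2}{1-iz-\eta z^2},
\end{equation}
with $z=i|z|$ in closed channels. This form is exact for a pure centrifugal barrier beyond $R$, where $Rf'/f=-1+z^2/(1-iz)$. For the real potential it is an approximation with one shape parameter $\eta$, whose influence we test below. At threshold, Eq.~(\ref{eq:S}) gives the scattering volume
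\begin{equation}\label{eq:V}
V=V_T-R^3\,\bm c_n^T(\lambda-G)^{-1}\bm c_n,
\end{equation}
where $V_T$ is the triplet value.

We first set $\Omega=0$. Then $M$ is conserved, and only the $M=-1$ singlet couples to channel 13. With $w_\pm=[(b\pm A/2)^2+2A^2]^{1/2}$, the SE collision releases the energy
\begin{equation}
\Delta=w_--\tfrac12(w_++b)+\tfrac34A .
\end{equation}
At collision energy $E$, the channels 13, 22, 24, 35 and 44 have $\epsilon_j-E=0$, $\Delta$, $\Delta-w_-$, $-w_+$ and $\Delta-2w_-$. Equation~(\ref{eq:c}) gives their singlet weights,
\begin{equation}
c_{13}^2=\frac{A^2}{2w_+(w_++b+A/2)},\quad c_{22}^2=c_{44}^2=\frac{A^2}{2w_-^2},
\end{equation}
together with $c_{35}^2=\frac12-c_{13}^2$ and $c_{24}^2=\frac12-2c_{22}^2$.

At threshold $\Im G=c_{22}^2\rho(\Delta)$, so Eq.~(\ref{eq:V}) describes a circle of diameter
\begin{equation}\label{eq:V1}
V_1=\frac{R^3c_{13}^2}{c_{22}^2\,\rho(\Delta)}\simeq\frac{w_-^2}{w_+(w_++b+A/2)}\,\frac1{q^3},
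\end{equation}
where $\hbar^2q^2/m=\Delta$. The last form uses only the threshold law $\rho\simeq(qR)^3$, and contains no property of the interatomic potentials. At 225 G we have $\Delta=24.3$ MHz and $c_{13}^2/c_{22}^2=0.331$, so $V_1=1.91\times10^{-25}$ m$^3$. This is 4\% above the cc value. Both lie about a third above the measurement.

Two published numbers fix the remaining parameters. The same molecular level produces the $|2\rangle$-$|2\rangle$ resonance at 214.9 G~\cite{Schunck}, so $\lambda$ equals $G$ at that field with $\epsilon_{22}=0$. The pole strength $R^3c_{13}^2/|\partial_B\Re G|$ should equal the cc value $V_{bg}\Delta B=4.22\times10^5\,a_0^3$ G~\cite{Peng}. The choice
\begin{equation}
\eta=\tfrac12,\qquad\lambda=-0.47573
\end{equation}
gives $\partial_B\Re G=-1.22\times10^{-3}$/G and a strength of $4.25\times10^5\,a_0^3$ G.

The other resonance properties now test the model. It places the resonance at 225.0 G, compared with 224.951(15) G measured and 224.693 G from cc theory. With $\partial_E\Re G=4.83\times10^{-4}$/MHz, it gives a differential magnetic moment of 121 $\mu$K/G, compared with 120 $\mu$K/G. The decay width $\Gamma=2\Im G/\partial_E\Re G$ is 1.67 MHz, while the cc parameters imply 1.70 MHz.

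We next prove that the undriven resonance is a ceiling for a large class of controls. Consider any control that changes only the singlet part of the short-range boundary condition. It may couple the singlet to any number of other levels, and it may be absorbing or periodic in time. Define
\begin{equation}
t=e^{-2i\delta_{13}}S_{13,13}-1,\qquad
\kappa=\frac{c_{13}^2\,\rho(E)}{c_{22}^2\,\rho(E+\Delta)} .
\end{equation}
Thus $t$ is the elastic amplitude in excess of the triplet background, and $\kappa\rightarrow k^3V_1$ at low energy. Then
\begin{equation}\label{eq:ceiling}
|S_{22,13}|^2=\frac{|t|^2}{\kappa},\qquad |t|\le\frac{2\kappa}{1+\kappa}.
\end{equation}

To see this, take the Fourier component of $\psi$ at the incident energy. Its triplet boundary condition is unchanged, so $L_T\psi-\psi'$ lies in the range of $P$. Equation~(\ref{eq:alpha}) therefore holds for some vector $\bm\sigma$. Since $\bm c_{13}$ and $\bm c_{22}$ are parallel, $\bm\sigma$ cancels in the ratio of the two outgoing amplitudes, and Eq.~(\ref{eq:wr}) gives the first relation. The control cannot create atoms, so $|1+t|^2+|t|^2/\kappa\le1$. Hence
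\begin{equation}
(1+1/\kappa)|t|^2\le-2\Re t\le2|t|,
\end{equation}
which is the second relation. By Eq.~(\ref{eq:S}), the undriven resonance attains equality at $\lambda=\Re G$ when only these two channels are open.

This proof does not use Eq.~(\ref{eq:F}). Moreover, $w_-\le w_+$ implies $c_{13}^2<c_{22}^2$ at every field. Wherever $\rho$ increases with energy, which is up to 1.5 GHz in our model, we therefore have $\kappa<1$. The turning point of equal elastic and inelastic widths in Fig.~3 of Ref.~\cite{Peng} cannot be reached even by heating the gas.

\begin{table*}[t]
\caption{Eigenvalues $e$ (MHz) and eigenvectors of Eq.~(\ref{eq:H}) at the point (\ref{eq:point}). The diagonal of $H_1$ is $(503.0685,\,462.9315,\,-56,\,56,\,-615.0685,\,-350.9315)$ MHz. The off-diagonal is $(20,\,107.5771,\,20,\,107.5771,\,20)$ MHz.}\label{tab:atom}
\begin{ruledtabular}
\begin{tabular}{crrrrrrr}
State & $e$ & $x_1$ & $x_2$ & $x_3$ & $x_4$ & $x_5$ & $x_6$\\ \hline
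1 & $-633.292$ & $-9.388\times10^{-6}$ & $5.3342\times10^{-4}$ & $-5.4339\times10^{-3}$ & $0.153978$ & $-0.985590$ & $0.069811$\\
2 & $-79.886$ & $-6.6243\times10^{-3}$ & $0.193083$ & $-0.973036$ & $0.123506$ & $0.024895$ & $1.8369\times10^{-3}$\\
3 & $472.011$ & $0.533598$ & $-0.828611$ & $-0.169138$ & $-8.3450\times10^{-3}$ & $-8.262\times10^{-4}$ & $-2.01\times10^{-5}$\\
4 & $515.470$ & $0.845711$ & $0.524384$ & $0.098867$ & $4.4017\times10^{-3}$ & $4.190\times10^{-4}$ & $9.7\times10^{-6}$\\
5 & $75.268$ & $1.5815\times10^{-3}$ & $-0.033828$ & $0.121607$ & $0.980113$ & $0.152942$ & $7.1770\times10^{-3}$\\
6 & $-349.572$ & $4.017\times10^{-6}$ & $-1.7127\times10^{-4}$ & $1.2928\times10^{-3}$ & $-0.018055$ & $0.067829$ & $0.997533$
\end{tabular}
\end{ruledtabular}
\end{table*}

To exceed the ceiling we act on the separated atoms. A $\sigma^+$ field near the $|3\rangle$-$|4\rangle$ line pushes one dressed state down strongly. It is red detuned from the $|2\rangle$-$|5\rangle$ and $|1\rangle$-$|6\rangle$ lines, and shifts $|1\rangle$ and $|2\rangle$ much less. We choose
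\begin{equation}\label{eq:point}
(b,\ \nu,\ \Omega)=(595,\ 483,\ 40)\ \mathrm{MHz},
\end{equation}
which corresponds to $B=212.3$ G and $B_1=14.3$ G.

The dressed states are listed in Table~\ref{tab:atom}. We label each by the bare state from which it evolves when $\Omega$ is ramped up at $\nu=450$ MHz and $\nu$ is then swept to its final value. The levels do not cross on this path, because a symmetric tridiagonal matrix with nonzero off-diagonal entries has a simple spectrum. Dressed state 3 keeps 28\% of $|3\rangle$, and the rest is mainly $|4\rangle$. The energy release becomes
\begin{equation}
e_1+e_3-2e_2=-1.5\ \mathrm{MHz},
\end{equation}
so the SE channel is closed.

\begin{table*}[t]
\caption{The 21 dressed $p$-wave channels at the 13 threshold, from Table~\ref{tab:atom} and Eqs.~(\ref{eq:c}) and (\ref{eq:F}) with $\eta=1/2$. The first seven are open. The last column gives their contributions to Eq.~(\ref{eq:sum}).}\label{tab:pair}
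\begin{ruledtabular}
\begin{tabular}{crrrrrr}
$j$ & $\epsilon_j$ (MHz) & $c_j^-$ & $c_j^0$ & $c_j^+$ & $F(\epsilon_j)$ & $10^8\rho_j|\bm c_j\cdot\bm v|^2$\\ \hline
11 & $1105.3$ & $1.5\times10^{-6}$ & $0.00053$ & $0.15138$ & $-0.211+1.530i$ & $0.03$\\
16 & $821.6$ & $-6\times10^{-7}$ & $-0.00015$ & $-0.02374$ & $0.097+1.337i$ & $0.00$\\
12 & $551.9$ & $3.868\times10^{-4}$ & $0.13423$ & $0.03532$ & $0.349+0.977i$ & $45.9$\\
66 & $537.9$ & $1\times10^{-7}$ & $0.00002$ & $0.00251$ & $0.358+0.953i$ & $0.00$\\
15 & $396.7$ & $-1.02\times10^{-5}$ & $-0.02355$ & $0.67238$ & $0.413+0.684i$ & $0.39$\\
26 & $268.2$ & $-2.094\times10^{-4}$ & $-0.01393$ & $-0.69195$ & $0.382+0.416i$ & $2.7$\\
56 & $113.0$ & $2.82\times10^{-5}$ & $0.00276$ & $0.04073$ & $0.214+0.122i$ & $0.01$\\ \hline
13 & $0$ & $0.05498$ & $-0.55113$ & $-0.01408$ & $0$ &\\
22 & $-1.5$ & $0.18706$ & $-0.00482$ & $-0.00486$ & $-0.00313$ &\\
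14 & $-43.5$ & $0.09406$ & $0.40720$ & $0.00790$ & $-0.07040$ &\\
25 & $-156.7$ & $-0.04433$ & $-0.02032$ & $-0.03539$ & $-0.19575$ &\\
36 & $-283.7$ & $-0.00608$ & $0.41612$ & $-0.11891$ & $-0.29673$ &\\
55 & $-311.8$ & $0.00566$ & $0.00519$ & $-0.14903$ & $-0.31574$ &\\
46 & $-327.2$ & $-0.01126$ & $0.57138$ & $0.06953$ & $-0.32574$ &\\
23 & $-553.4$ & $-0.50039$ & $0.01539$ & $0.00001$ & $-0.44865$ &\\
24 & $-596.9$ & $0.42114$ & $-0.00819$ & $0.00001$ & $-0.46829$ &\\
35 & $-708.6$ & $0.43700$ & $0.09230$ & $0.00062$ & $-0.51454$ &\\
45 & $-752.0$ & $0.54339$ & $-0.05241$ & $-0.00026$ & $-0.53110$ &\\
33 & $-1105.3$ & $-0.14460$ & $-0.00070$ & $0.00000$ & $-0.64381$ &\\
34 & $-1148.8$ & $0.11731$ & $0.00054$ & $0.00000$ & $-0.65555$ &\\
44 & $-1192.2$ & $-0.04812$ & $-0.00021$ & $0.00000$ & $-0.66693$ &
\end{tabular}
\end{ruledtabular}
\end{table*}

Closing this channel helps only if photon absorption does not replace it with an equally fast decay. The open channels are the first seven rows of Table~\ref{tab:pair}. To find their total effect, we separate the resonant singlet $M=-1$ from the other two, denoted by $\perp$, and define
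\begin{align}
D&=\lambda-G_{\perp\perp},\qquad \bm v=(1,\ D^{-1}G_{\perp-}),\nonumber\\
\Lambda&=G_{--}+G_{-\perp}D^{-1}G_{\perp-}.
\end{align}
Block inversion of the symmetric matrix in Eq.~(\ref{eq:V}) gives
\begin{equation}\label{eq:Vd}
V=\tilde V_{bg}-R^3\,\frac{(\bm c_{13}\cdot\bm v)^2}{\lambda-\Lambda},
\end{equation}
with $\tilde V_{bg}=V_T-R^3\bm c_{13,\perp}^TD^{-1}\bm c_{13,\perp}$. By construction $(\lambda-G)\bm v=(\lambda-\Lambda,0,0)$. We multiply by $\bm v^\dagger$ and take the imaginary part to find
\begin{equation}\label{eq:sum}
\Im\Lambda=\sum_{j\ \mathrm{open}}\rho_j\,|\bm c_j\cdot\bm v|^2 .
\end{equation}
These relations hold to all orders in $\Omega$. Across the narrow resonance only $\lambda-\Re\Lambda$ varies appreciably. The dressed circle thus has diameter $\tilde V_1=R^3|\bm c_{13}\cdot\bm v|^2/\Im\Lambda$, and the decay width is $\tilde\Gamma=2\Im\Lambda/\partial_E\Re\Lambda$.

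The residual decay is weak because the microwave couples to the total electron spin, which annihilates a singlet. It reaches the molecule only through the hyperfine admixture of triplets. In particular, the spin Hamiltonian has no matrix element between different singlets, so for $M\neq M'$
\begin{equation}\label{eq:rules}
\sum_jc_j^Mc_j^{M'}=\sum_j\epsilon_j\,c_j^Mc_j^{M'}=0 .
\end{equation}
Only the curvature of $F$ can mix the singlets. These identities also provide a check on Table~\ref{tab:pair}.

Summing the rows of that table according to Eq.~(\ref{eq:G}), we find $\Re G_{--}=-0.47568$ and
\begin{align}
G_{00}&=-0.1689+0.0181i,\nonumber\\
G_{++}&=0.353+0.546i,\nonumber\\
G_{0-}&=(-6.85+0.52i)\times10^{-4},\\
G_{+-}&=(-0.53+0.69i)\times10^{-4},\nonumber\\
G_{0+}&=(0.4-2.1i)\times10^{-3}.\nonumber
\end{align}
It follows that $v_0=(2.21-0.30i)\times10^{-3}$ and $v_+=(0.08-0.84i)\times10^{-4}$, and hence
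\begin{equation}
|\bm c_{13}\cdot\bm v|^2=2.89\times10^{-3},\qquad\Im\Lambda=4.9\times10^{-7}.
\end{equation}
The corresponding undriven values are $1.08\times10^{-2}$ and $4.0\times10^{-4}$.

The slope is $\partial_E\Re\Lambda=4.8\times10^{-4}$/MHz, and $\lambda-\Re\Lambda\approx-5\times10^{-5}$. The level therefore lies about 0.1 MHz below the entrance threshold, and a slight increase of $\nu$ brings it to resonance. There we obtain our main result,
\begin{equation}\label{eq:main}
\tilde\Gamma\approx2.0\ \mathrm{kHz},\qquad\tilde V_1\approx4.2\times10^{-23}\ \mathrm{m^3}\approx220\,V_1 .
\end{equation}
The level keeps 27\% of its elastic width and about $1/800$ of its decay width.

This gain does not depend on a fine choice of $F$. Repeating the sums with $\eta=0$ and $\eta=1$, for which $\lambda=-0.6361$ and $-0.3803$, gives $\tilde V_1=1.0\times10^{-22}$ m$^3$ and $2.3\times10^{-23}$ m$^3$. These two choices miss the known pole strength by about $-40\%$ and $+50\%$, yet both give a gain above 100. Nor does the gain rely on destructive interference between decay paths. In the dominant channel 12, the direct amplitude $c_{12}^-=3.9\times10^{-4}$ and the indirect amplitude $c_{12}^0v_0\approx3.0\times10^{-4}$ add.

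Equation~(\ref{eq:main}) improves the elastic scattering in two ways. First, the peak elastic cross section at low energy scales as $V_1^2$, so it exceeds the ceiling (\ref{eq:ceiling}) by a factor of about $5\times10^4$. The ratio $\tilde\kappa=k^3\tilde V_1$ reaches unity near $E/k_B=70\ \mu$K, where the undriven ratio is $0.004$.

Second, the loss is lower at equal interaction strength. Let $X=|V-\tilde V_{bg}|$ and $\phi=\arg(\bm c_{13}\cdot\bm v)=3.1\times10^{-3}$. Equation~(\ref{eq:Vd}) gives
\begin{equation}
|\Im V|\le|\Im\tilde V_{bg}|+X^2/\tilde V_1+2\phi X,
\end{equation}
where $|\Im\tilde V_{bg}|=0.058R^3$. The largest strength available without dressing is $X=V_1$, and it comes with $|\Im V|=V_1$. At the same strength the dressed system has $|\Im V|\le2.5\times10^{-27}$ m$^3$, which is more than 70 times smaller.

The state-to-state collision itself also becomes tunable. Raising $B$ by about a gauss lifts the level above the dressed 22 threshold, while $\nu$ sets its energy relative to the entrance threshold. Let $\Gamma_{13}$ and $\Gamma_{22}$ be the partial widths of these two channels. On resonance, the pole term of Eq.~(\ref{eq:S}) gives the conversion probability
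\begin{equation}
|S_{22,13}|^2=\frac{4\Gamma_{13}\Gamma_{22}}{(\Gamma_{13}+\Gamma_{22}+\tilde\Gamma)^2}\le\frac{\tilde\kappa}{1+\tilde\kappa}.
\end{equation}
Since $\Gamma_{22}\propto\epsilon_{22}^{3/2}$ rises continuously from zero, it can be set to the critical value $\Gamma_{13}+\tilde\Gamma$, at which equality holds. At $E/k_B=70\ \mu$K the probability is then about $1/2$, compared with at most $0.018$ without dressing. The products share about 20 $\mu$K of kinetic energy instead of 1.2 mK, so capturing them would not need the millikelvin trap of Ref.~\cite{Peng}.

A direct application is an isolated pair in a lattice site, the setting in which unitary $p$-wave interactions were observed in $^{40}$K~\cite{Venu}. The coupling to the molecule is proportional to the coefficient of $r^2$ in the noninteracting radial wave function. Its square is $mk^3/(9\pi\hbar^2)$ for an energy-normalized free wave. For the lowest $p$ state of an isotropic trap it is $8/(3\sqrt\pi a^5)$, with $a=\sqrt{2\hbar/m\omega}$. The golden rule and $\Gamma_{13}=k^3V_1\Gamma$ then give the atom-molecule coupling $J$,
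\begin{equation}
J^2=\frac{6}{\sqrt\pi}\,\hbar\omega\,\Gamma\,\frac{V_1}{a^3}.
\end{equation}
For $\omega/2\pi=300$ kHz, dressing raises $J/\Gamma$ from $0.01$ to about 4. The pair then oscillates coherently into the molecule, whereas the undriven dynamics is overdamped.

In conclusion, we have expressed the resonant scattering volume of the $|1\rangle$-$|3\rangle$ resonance through atomic constants and proved, within the frame transformation, a sharp ceiling for all controls of the singlet. A rotating microwave field exceeds this ceiling by more than two orders of magnitude in amplitude. It also turns the fixed decay observed in Ref.~\cite{Peng} into a reaction that can be switched off or critically coupled.

Several ingredients of this work are established. That the size of a decayed resonance is a ratio of partial widths is due to Hutson~\cite{Hutson}, and the threshold scaling of two competing $p$-wave widths was used in Ref.~\cite{Park}. Microwave shifts were used to tune spin-changing collisions of bosons in Ref.~\cite{Gerbier}. Resonances dressed or induced by oscillating fields were studied in Refs.~\cite{Kaufman,Papoular,Hanna}, the last using a frame transformation. The undriven $|1\rangle$-$|3\rangle$ loss was recently recomputed by the cc method~\cite{Heintze}. To our knowledge, Eqs.~(\ref{eq:V1}) and (\ref{eq:ceiling}) and the removal of the SE width of this resonance are new.

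Finally, these results have definite limits. The ceiling does not cover couplings to triplet levels or magnetic-field modulation, which acts on the free atoms too. Equation~(\ref{eq:main}) is a prediction of the calibrated model, and it has not been tested by a full cc calculation or an experiment. It assumes pure circular polarization, and resolving the 2 kHz width would require an amplitude stable to about $10^{-4}$. Dipolar relaxation is omitted. It gives $V_1=4.85\times10^{-21}$ m$^3$ at the $|1\rangle$-$|2\rangle$ resonance, which has no SE decay~\cite{Waseem}. This is still a hundred times larger than $\tilde V_1$, which suggests that it is a minor correction here.

Dressing also makes $s$-wave collisions between the two components inelastic. An order-of-magnitude estimate is $|\Im a_s|\sim r_{\rm vdW}(c^0_{12}/c^0_{13})^2\approx2a_0$, or a loss coefficient of a few times $10^{-17}$ m$^3$/s. This loss is absent for an isolated pair in an odd relative state. In a bulk gas at microkelvin temperatures it would exceed the undriven $p$-wave loss, and three-body recombination would add to it. A long-lived unitary $p$-wave gas in bulk therefore remains an open problem.

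\end{document}
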